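\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cq}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title[Lifting smooth curves over invariants]
{Lifting smooth curves over invariants:\\
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth curve in the orbit space of a compact Lie group representation
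has a smooth lift if and only if all slice representations have connected
orbits. If this condition fails, some smooth curve has no lift of class
$C^{1,\alpha}$ for any $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Alekseevsky, Kriegl, Losik, and Michor \cite{AKLM} raised the following
question. Let a compact Lie group $G$ act orthogonally on a Euclidean space
$V$. Homogeneous generators of the invariant polynomials define a mapping
$\sigma=(\sigma_1,\dots,\sigma_n):V\to\R^n$ which identifies $V/G$ with
$\sigma(V)$. If $c$ is a smooth curve in $\R^n$ with values in $\sigma(V)$,
is there a smooth curve $\bar c$ in $V$ with $\sigma\circ\bar c=c$? Here and
below, smooth means $C^\infty$.

They obtained a smooth lift when $c$ is nowhere infinitely flat in a suitable
sense. For arbitrary smooth curves, Kriegl, Losik, Michor, and Rainer
\cite{KLMR2} found differentiable lifts. Parusi\'nski and Rainer \cite{PR}
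found $C^1$-lifts, extending Bronshtein's theorem \cite{Br} on the roots of
hyperbolic polynomials. For finite groups there are twice differentiable
lifts \cite{KLMR3,PR}. Already for $G=\{\pm1\}$ acting on $\R$ there need not
be a $C^2$-lift \cite{Gl}, or one whose derivative has a prescribed modulus
of continuity \cite{BBCP}. On the other hand, for the rotations of the plane
Bony \cite{Bo} constructed a $C^k$-lift for each finite $k$, the lift
depending on $k$.

In this paper we determine all representations for which the question has a
positive answer for every curve. Theorem \ref{main} says:
\begin{quote}
\emph{Every smooth curve in $V/G$ has a smooth lift if and only if, for each
$v\in V$, the orbits of the isotropy group $G_v$ in the normal space of $Gv$
at $v$ are connected.}
\end{quote}
When the principal isotropy group is trivial, this just means that all
isotropy groups are connected. There are no intermediate cases: if the
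condition fails, then for every modulus of continuity $\omega$ some smooth
curve has no $C^{1,\omega}$-lift. The same condition is equivalent to the
existence of polynomial lifts of polynomial curves, and of holomorphic lifts
of holomorphic curves in the complexified quotient. It holds for every
representation of a connected group whose invariants form a polynomial ring,
in particular for adjoint and polar representations of connected groups. It
also holds for the connected classical groups acting on any number of
vectors.

In section \ref{s:hol} we lift holomorphic curves. The main point is that
connectedness allows us to move a curve off the vertex of the quotient. In
section \ref{s:appr} we deduce that a smooth curve has very accurate
approximate lifts on short intervals. Section \ref{s:join} shows how to join
such lifts and how to bring one of them close to another. In section
\ref{s:smooth} an iteration of Nash--Moser type produces a smooth lift, and
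we prove that the condition is necessary.

For $SO(m)$ acting on symmetric matrices, the polynomial statement is
Hanselka's theorem \cite{Ha}, which contains the Helton--Vinnikov solution
\cite{HV} of the Lax conjecture. For $U(m)$ and $SO(m)$ acting on tuples of
vectors it gives the matrix Fej\'er--Riesz theorem and its real form
\cite{BPSV,HS}. Thus the result both extends these theorems to all
representations for which they can hold, and gives their $C^\infty$ versions.

Several steps have precedents. Lemma \ref{bdry} is a variational substitute
for the factorization of loops \cite{PS} and for Donaldson's boundary value
theorem \cite{Do}; see \cite{Kim} for a related use of the latter. Lemma
\ref{twist} is a form of the root stack valuative criterion of Bejleri,
Inchiostro, and Satriano \cite{BIS}. Lemma \ref{stab} follows the pattern of
Artin approximation \cite{Ar} and of Tougeron's implicit function theorem
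\cite{To}. The rescaling in section \ref{s:join} goes back to
\cite{FP,Bo,PR}, and the induction over slices to \cite{AKLM,KLMR2}.

\section{Preliminaries}

\subsection{The setting}
Let $\rho:G\to O(V)$ be as above, and let $\fg$ be the Lie algebra and $G^0$
the identity component of $G$. Put $d_i=\deg\sigma_i>0$ and arrange that
$\sigma_1(v)=|v|^2$. For a scalar $\lambda$ and $y\in\C^n$ write
$\lambda\cdot y=(\lambda^{d_1}y_1,\dots,\lambda^{d_n}y_n)$, so that
$\sigma(\lambda v)=\lambda\cdot\sigma(v)$. The orbit space carries the metric
\[
 d(x,y)=d_G(x,y)=\min_{g\in G}|x-gy|,
\]
whose arguments may be vectors or points of $\sigma(V)$. For curves on an
interval we put $d(u,v)=\sup_t d(u(t),v(t))$ and
$\|u\|_k=\max_{j\le k}\sup_t|u^{(j)}(t)|$. We write $D_r=\{z\in\C:|z|<r\}$.

The letter $C$ denotes constants which may depend on $\rho$ and on the orders
of differentiation involved, but not on the small parameters. In a proof
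\emph{by induction on $G$} the assertion is assumed for all representations
of proper closed subgroups. This is legitimate because descending chains of
closed subgroups terminate.

\subsection{The slice theorem}\label{slice}
For $p\in V$ let $N_p=(\fg p)^\perp$, with the \emph{slice representation} of
$G_p$, and let $\mathfrak m_p$ be a complement of $\fg_p$ in $\fg$. The mapping
\[
 \Phi_p:\mathfrak m_p\times N_p\to V,\qquad \Phi_p(\xi,x)=\exp(\xi)(p+x),
\]
is a local diffeomorphism at $0$. We call $(\xi,x)$ \emph{slice coordinates}.
We have
\begin{equation}\label{e:dist}
 d_G(p+x,p+y)\le d_{G_p}(x,y)\le C\,d_G(p+x,p+y),
\end{equation}
the first inequality for all $x,y\in N_p$, the second for small $x,y$. Indeed,
if $g(p+x)$ is close to $p$, then $g=\exp(\xi)h$ with $\xi$ small and
$h\in G_p$. So $g(p+x)=\Phi_p(\xi,hx)$, and $\Phi_p^{-1}$ is Lipschitz.

Fix finitely many such charts, centered at unit vectors, and $\kappa\in(0,1)$
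such that each closed ball of radius $\kappa$ about a unit vector lies in one
of them. We also recall that the slice representations of a slice
representation are slice representations of $\rho$.

\subsection{Connected slices and fixed points}\label{fix}

\begin{definition*}
The representation $\rho$ has \emph{connected slices} if for every $p\in V$
all $G_p$-orbits in $N_p$ are connected.
\end{definition*}

This property passes to slice representations. Taking $p=0$, it implies that
$G$ and $G^0$ have the same orbits and invariants, and then $G^0$ has
connected slices too. If $V=V^G\oplus V'$ orthogonally, then
$V/G=V^G\times V'/G$ as metric spaces, and $V'$ has connected slices if $V$
has. When $V^G=0$, the group $G_p$ is a proper subgroup of $G$ for all
$p\ne0$.

\subsection{Complexification}\label{cplx}
Let $W=V\otimes\C$ with its Hermitian product, and let $\Gamma=G_\C$. Let
$\pi:W\to\C^n$ be the polynomial extension of $\sigma$. Its image is the
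affine variety $Z=W\cq\Gamma$. A curve in $Z$ is called holomorphic if it is
holomorphic in $\C^n$. We use the following known facts.

(a) (Kempf and Ness \cite{KN}.) The set
\[
 \cM=\{x\in W:\langle\xi x|x\rangle=0\text{ for all }\xi\in\fg\}
\]
contains $V$. Each fiber of $\pi$ contains exactly one closed $\Gamma$-orbit.
It meets $\cM$ in exactly one $G$-orbit, which lies in this closed orbit. In
particular $\cM\cap\pi^{-1}(\sigma(V))=V$. By homogeneity,
$|x|\le C\max_i|\pi_i(x)|^{1/d_i}$ on $\cM$.

(b) (Luna \cite{Lu}.) Let $\Gamma x$ be closed and let $N$ be a
$\Gamma_x$-stable complement of $T_x(\Gamma x)$. Then $y\mapsto x+y$ induces
a biholomorphism from a neighborhood of $0$ in $N\cq\Gamma_x$ onto a
neighborhood of $\pi(x)$ in $Z$. The type of the closed orbit divides $Z$ into
finitely many locally closed algebraic strata $Z_{(H)}$. The union $W_{(H)}$
of the closed orbits over $Z_{(H)}$ is Zariski closed in $\pi^{-1}(Z_{(H)})$.
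It is a holomorphic bundle over $Z_{(H)}$ with fiber $\Gamma/H$ and structure
group $N_\Gamma(H)/H$. These statements hold for any complex reductive group.

(c) (Schwarz \cite[\S5]{S80}.) For $\Gamma x$ closed there is $p\in V$ such
that $\Gamma_x$ is conjugate to $(G_p)_\C$ and the representation
$(\Gamma_x,N)$ is isomorphic to the complexification of $(G_p,N_p)$.

\subsection{Some inequalities}\label{ineq}
For curves on an interval of fixed length, $\|u\|_0\le M\le\Lambda$ and
$\|u\|_K\le\Lambda$ imply
\begin{equation}\label{e:int}
 \|u\|_j\le C M^{1-j/K}\Lambda^{j/K}\qquad(0\le j\le K).
\end{equation}
Let $\Psi$ be smooth near a compact ball containing the values of $u$ and
$v$. The chain rule and \eqref{e:int} give
\begin{equation}\label{e:tame}
 \|\Psi\circ u\|_K\le C(1+\|u\|_K),\qquad
 \|\Psi\circ u-\Psi\circ v\|_k\le C\|u-v\|_k,
\end{equation}
where the last constant depends on a bound for $\|u\|_k$ and $\|v\|_k$.

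We also use the \L ojasiewicz inequality \cite[\S2.6]{BCR}. If $\varphi,\psi$
are continuous semialgebraic functions on a compact semialgebraic set, and
$\psi$ vanishes where $\varphi$ does, then $|\psi|\le C|\varphi|^\theta$ for
some $\theta>0$. With \ref{cplx}(a) it gives, for $x\in\cM$ and $y\in V$ in
fixed bounded sets,
\begin{equation}\label{e:loj}
 \dist(x,Gy)\le C|\pi(x)-\sigma(y)|^\theta .
\end{equation}

\section{Lifting holomorphic curves over invariants}\label{s:hol}

The first three lemmas hold for every representation.

\begin{lemma}\label{bdry}
Let $\Omega$ be a disc or a half-disc, and let $\gamma:\overline\Omega\to Z$
be continuous and holomorphic in $\Omega$. Suppose that $\gamma$ has a bounded
holomorphic lift $\Omega\to W$. Then it has one, $f$, whose boundary values
lie in $\cM$ almost everywhere, and
$|f|\le C\max_i\sup_\Omega|\gamma_i|^{1/d_i}$ with $C$ depending only on
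$\sigma$.
\end{lemma}

\begin{proof}
By a conformal mapping we may take $\Omega=D_1$. Among the lifts in the Hardy
space $H^2$ there is one of least norm, $f$. This is because bounded subsets
of $H^2$ are normal families and the norm is lower semicontinuous. For
$\xi\in\fg$, $j\ge0$, and $\tau\in\C$, the curve $\exp(\tau z^j\xi)f(z)$ is
another such lift. Differentiating the squared norm at $\tau=0$ gives
\[
 \int_{|z|=1}z^j\langle\xi f(z)|f(z)\rangle\,|dz|=0\qquad(j\ge0).
\]
The integrable function $\langle\xi f|f\rangle$ is purely imaginary, so all
its Fourier coefficients vanish. Hence the boundary values of $f$ lie in
$\cM$. They satisfy the asserted bound by \ref{cplx}(a), and $f$ is their
Poisson integral.
\end{proof}

\begin{lemma}\label{glob}
\begin{enumerate}
\item Let $\gamma:U\to Z$ be holomorphic on an open set $U\subseteq\C$, with
holomorphic lifts near every point. Then $\gamma$ has a bounded holomorphic
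lift on each convex domain $\Omega\Subset U$.
\item Let $\gamma_j:D_r\to Z$ be holomorphic, with holomorphic lifts near
every point. If $\gamma_j\to\gamma$ uniformly, then $\gamma$ has a holomorphic
lift near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Omega$ can be enlarged slightly, boundedness is automatic. There
are a finite set $E\subset\Omega$ and a stratum with
$\gamma(\Omega\setminus E)\subseteq Z_{(H)}$. Call a holomorphic lift
\emph{closed} if it has values in $W_{(H)}$ outside $E$.

Closed lifts exist near each point of $E$. To see this, apply lemma
\ref{bdry} on a small disc whose boundary misses $E$. The boundary values of
the resulting lift $f$ lie in $W_{(H)}$. So every polynomial vanishing on
$W_{(H)}$ vanishes along $f$, and $f$ is closed by \ref{cplx}(b).

By Grauert's theorem \cite{Gr}, holomorphic principal bundles over a simply
connected plane domain are trivial. Hence closed lifts exist on every simply
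connected domain in $\Omega\setminus E$. Any two of them differ by a
holomorphic mapping into $\Gamma$, since holomorphic mappings from such a
domain into $\Gamma/H$ lift to $\Gamma$.

Now let $f_1,f_2$ be closed lifts on $U_1,U_2$, where $U_1\cup U_2$ and
$U_1\cap U_2$ are simply connected and $U_1\cap U_2$ misses $E$. On the
intersection $f_1=gf_2$. By Grauert's theorem again, $g=g_1^{-1}g_2$ with
$g_i:U_i\to\Gamma$ holomorphic. So $g_1f_1$ and $g_2f_2$ define a closed lift
on $U_1\cup U_2$.

After a rotation, the points of $E$ have distinct real parts. For $p\in E$
and small $\eps>0$ put
\[
 U_p=\{z\in\Omega:|\operatorname{Re}(z-p)|<\eps,\
 \operatorname{Im}(z-p)<\eps\}.
\]
This set is the union of a small square centered at $p$ and of the part of
$U_p$ strictly below $p$. So it carries a closed lift. The complement in
$\Omega$ of the closed downward rays from the points of $E$ is simply
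connected, and so carries one too. Adjoining the sets $U_p$ one at a time
gives a lift on $\Omega$.

(2) By (1) and lemma \ref{bdry}, the $\gamma_j$ have uniformly bounded lifts
on $D_{r/2}$. Apply Montel's theorem.
\end{proof}

Let $\mu_m$ be the group of $m$-th roots of unity and $\zeta_m=e^{2\pi i/m}$.
We need the next lemma only for $m=1$. The general form is what the induction
requires.

\begin{lemma}\label{twist}
Let a complex reductive group $L$ act linearly on $U$. Let $\chi:L\to\mu_m$ be
a surjective homomorphism with kernel $H$, and let $\pi_H:U\to U\cq H$ be the
quotient mapping. Let $\gamma$ be a holomorphic germ at $0$ in $U\cq H$ with
$\gamma(\chi(g)s)=g\gamma(s)$ for all $g\in L$. Then there are $q\ge1$, an
element $g\in\chi^{-1}(\zeta_m)$ of finite order, and a holomorphic germ $w$
in $U$ such that
\[
 \pi_H(w(u))=\gamma(u^q),\qquad w(\zeta_{mq}u)=g\,w(u).
\]
\end{lemma}

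\begin{proof}
We use induction on $H$. The subspace $U^H$ has an $L$-stable complement. The
$U^H$-component of $w$ can be taken to be that of $\gamma(u^q)$, whatever $q$
and $g$ are. So assume $U^H=0$. If $\gamma\equiv0$, take $w=0$; a suitable $g$
exists because every component of a reductive group contains an element of
finite order.

Otherwise let $a/b$ be the least quotient of the order of a component of
$\gamma$ by the degree of the corresponding basic invariant. Then
$\gamma(u^b)=u^a\cdot\tilde\gamma(u)$, where $\tilde\gamma$ is a holomorphic
germ in $U\cq H$ with $\tilde\gamma(0)\ne0$. Let
\[
 L'=\{(g,\zeta)\in L\times\mu_{mb}:\chi(g)=\zeta^b\}
\]
act on $U$ by $\zeta^{-a}g$, and put $\chi'(g,\zeta)=\zeta$. Then $\chi'$ is
onto $\mu_{mb}$ with kernel $H$, and $\tilde\gamma$ is equivariant for
$(L',\chi')$.

In particular $L'$ fixes $\tilde\gamma(0)$, so it preserves the closed orbit
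$Hx$ over this point. Hence $\chi'$ maps $L'_x$ onto $\mu_{mb}$. The kernel
$H_x$ is reductive, and it is smaller than $H$ because $x\ne0$. Choose an
$L'_x$-stable complement $N$ of $T_x(Hx)$. By \ref{cplx}(b), $\tilde\gamma$
corresponds to an $L'_x$-equivariant germ in $N\cq H_x$. The induction
hypothesis gives $q'$, an element $(g,\zeta_{mb})\in L'_x$ of finite order,
and a germ $w'$ in $N$. Then $q=bq'$, $g$, and $w(u)=u^{aq'}(x+w'(u))$ have
the required properties.
\end{proof}

\begin{theorem}\label{hol}
If $\rho$ has connected slices, then every holomorphic germ
$\gamma:(\C,0)\to Z$ has a holomorphic lift to $W$.
\end{theorem}

\begin{proof}
We use induction on $G$. By \ref{fix} we may assume that $G$ is connected,
$V^G=0$, and $V\ne0$. Germs with $\gamma(0)\ne0$ lift by \ref{cplx}(b), (c)
and the induction hypothesis. We shall approximate an arbitrary germ by such
germs.

Lemma \ref{twist} gives $g\in\Gamma$ of finite order and a germ $w$ with
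$\pi(w(u))=\gamma(u^q)$ and $w(\zeta_qu)=gw(u)$. As $G$ is connected, $g$ is
conjugate in $\Gamma$ to an element of a maximal torus of $G$. So we may
assume that $g=\exp(2\pi X)$, with $X$ in the Lie algebra of this torus.

Let $W=\bigoplus W_\alpha$ be the weight decomposition, where $X$ acts on
$W_\alpha$ by $i\alpha(X)$. Given a branch of $\log s$, the element
$s^X=\exp(-i(\log s)X)$ of $\Gamma$ acts on $W_\alpha$ by $s^{\alpha(X)}$.
The curve $f(s)=s^{-X}w(s^{1/q})$ is single valued and meromorphic at $0$. It
satisfies $\pi\circ f=\gamma$ and
\begin{equation}\label{e:ord}
 \ord f_\alpha+\alpha(X)\ge0\qquad\text{for all weights }\alpha .
\end{equation}

Let $\tau$ be the largest number in $[0,1]$ such that $\alpha(\tau X)$ is an
integer for some weight $\alpha$ of $W$. It exists because $0$ has this
property. Each function $\tau'\mapsto\lfloor\alpha(\tau'X)\rfloor$ is upper
semicontinuous and is constant on $(\tau,1]$. Thus
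$\lfloor\alpha(\tau X)\rfloor\ge\lfloor\alpha(X)\rfloor$. Since the orders are
integers, \eqref{e:ord} remains true when we replace $X$ by $\tau X$. We do so.

Now $\exp(2\pi X)$ fixes a nonzero vector of $W$, hence a nonzero $p\in V$.
By \eqref{e:ord}, $s^Xf(s)$ has a limit $x$ as $s\to0$. The curve
$f_\eps(s)=f(s)+\eps s^{-X}p$ is single valued and meromorphic, and
\[
 \gamma_\eps(s):=\pi(f_\eps(s))=\pi(s^Xf(s)+\eps p)
\]
is bounded near $0$. So $\gamma_\eps$ is holomorphic on a disc independent of
$\eps$, and $\gamma_\eps\to\gamma$ uniformly there as $\eps\to0$.

The first component of $\gamma_\eps(0)=\pi(x+\eps p)$ is a quadratic
polynomial in $\eps$ with leading coefficient $|p|^2$. Hence
$\gamma_\eps(0)\ne0$ for small $\eps\ne0$, and $\gamma_\eps$ lifts near $0$.
Away from $0$ it is lifted by $f_\eps$. Lemma \ref{glob}(2) completes the
proof.
\end{proof}

\begin{proposition}\label{poly}
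Suppose that all holomorphic germs in $Z$ lift. Then every polynomial curve
$c:\R\to\sigma(V)$ with $\deg c_i\le kd_i$ for all $i$ has a polynomial lift
to $V$ of degree at most $k$.
\end{proposition}

\begin{proof}
The curve extends to $c:\C\to Z$. Lemmas \ref{glob} and \ref{bdry} give a lift
$f_R$ on the upper half of $D_R$, for $R\ge2$, with $|f_R|\le CR^k$. Its
boundary values on the diameter lie in $V$, by \ref{cplx}(a). So $f_R$ extends
to $D_R$ by reflection. By Cauchy's estimates, it differs from its Taylor
polynomial $P_R$ of degree $k$ by $O(1/R)$ on compact sets. Since
$|f_R|^2=c_1$ on $[-1,1]$, the $P_R$ are bounded. Any limit of them as
$R\to\infty$ is the required lift.
\end{proof}

\section{Lifting approximately}\label{s:appr}

The Taylor polynomials of a smooth curve in $\sigma(V)$ need not have values
in $Z$. We first correct this, with a uniform estimate.

\begin{lemma}\label{stab}
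Let $P:\C^n\to\C^l$ be a polynomial mapping with zero set $Y$, and let
$b,N>0$. There are $L$ and $R_0$ with the following property. If $R\ge R_0$
and $T:D_R\to\C^n$ is holomorphic with $|T|\le b$ and $|P\circ T|\le R^{-L}$,
then there is a holomorphic $\gamma:D_1\to Y$ with $|\gamma-T|\le R^{-N}$.
\end{lemma}

\begin{proof}
We use Noetherian induction on $Y$. The cases $Y=\emptyset$ and $Y=\C^n$ are
trivial. Otherwise choose a smooth point $y_0\in Y$, where $Y$ has codimension
$e$. Choose polynomials $F=(F_1,\dots,F_e)$ vanishing on $Y$ such that some
$e\times e$ minor of $dF$ is nonzero at $y_0$. Multiply this minor by a
polynomial which is nonzero at $y_0$ and vanishes on the components of
$\{F=0\}$ not passing through $y_0$. We obtain a polynomial $\Delta$ and a
polynomial $n\times e$ matrix $B$ with
\[
 \Delta(y_0)\ne0,\qquad \{F=0,\ \Delta\ne0\}\subseteq Y,\qquad
 dF\cdot B=\Delta\,\mathrm{Id}.
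\]
Let the integer $L_1\ge1$ be an exponent given by the induction hypothesis for
$(P,\Delta)$, $b$, and $2N$, and take $L\ge L_1$. If
$|\Delta\circ T|\le R^{-L_1}$ on $D_{\sqrt R}$, we conclude by that hypothesis
with $\sqrt R$ in place of $R$. So assume the contrary. Below, $R$ is large.

\emph{Counting zeros.} Put $m_0=4L_1$, and let $Q$ be the Taylor polynomial of
degree $m_0$ of $\Delta\circ T$. The remainder is $O(R^{-2L_1})$ on
$D_{\sqrt R}$ and $O(R^{-m_0-1})$ on $D_3$. So $Q$ has a coefficient of
modulus at least $R^{-3L_1}/C$. For some $a>0$ depending only on $m_0$, there
is an annulus $\{r-a\le|z|\le r\}\subset D_3\setminus D_2$ at distance at
least $a$ from the zeros of $Q$. On it $|Q|\ge R^{-3L_1}/C$, and hence
\begin{equation}\label{e:low}
 |\Delta\circ T|\ge R^{-m_0}.
\end{equation}
By Rouch\'e's theorem, $\Delta\circ T$ has $m\le m_0$ zeros in $D_r$. Let $p$
be the monic polynomial with these zeros.

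\emph{Solving modulo $p^2$.} Divide $T=p^2S+U$, where $U$ is a polynomial of
degree less than $2m$. The Cauchy integrals over $|z|=4$ which give $S$ and
$U$ show that both are bounded on $D_3$, independently of $R$.

The remainder of $\Delta\circ U$ modulo $p$ is zero. The remainder of
$F\circ U$ modulo $p^2$ equals that of $F\circ T$. By the Nullstellensatz it is
$O(R^{-\theta L})$, with $\theta>0$ independent of $L$. Both remainders are
polynomial in the coefficients of $p$ and $U$, which range over a bounded set.
By the \L ojasiewicz inequality there are a monic $\tilde p$ of degree $m$ and
a polynomial $\tilde U$ of degree less than $2m$ such that
\[
 \tilde p\mid\Delta\circ\tilde U,\qquad \tilde p^2\mid F\circ\tilde U,
\]
and whose coefficients differ from those of $p,U$ by $O(\eps)$. Here
$\eps=R^{-\theta'L}$, and $\theta'>0$ is again independent of $L$. Now fix $L$
with $\theta'L>N+3m_0+1$.

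Put $\tilde T=\tilde p^2S+\tilde U$. Then $|\tilde T-T|\le C\eps$ on $D_3$,
and the zeros of $\tilde p$ lie in $D_r$. By \eqref{e:low} and Rouch\'e's
theorem, they are all the zeros of $\Delta\circ\tilde T$ in $D_r$, with
multiplicities. Therefore $y=F(\tilde T)/\Delta(\tilde T)^2$ is holomorphic on
$\overline{D_r}$. The maximum principle gives $|y|\le C\eps R^{2m_0}$.

\emph{Solving exactly.} Taylor's formula gives
\[
 F\bigl(v+\Delta(v)B(v)x\bigr)=F(v)+\Delta(v)^2\bigl(x+H(v,x)\bigr),
\]
where $H$ is a polynomial of order at least two in $x$. By the contraction
principle, $x+H(\tilde T,x)=-y$ has a holomorphic solution on $D_r$ with
$|x|\le C\eps R^{2m_0}$. The curve
$\gamma=\tilde T+\Delta(\tilde T)B(\tilde T)x$ satisfies $F\circ\gamma=0$ and
$|\gamma-T|\le R^{-N-m_0-1}$. By \eqref{e:low}, $\Delta\circ\gamma$ does not
vanish identically. So $\gamma$ has values in $Y$ on a dense set, hence
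everywhere.
\end{proof}

\begin{proposition}\label{appr}
Suppose that all holomorphic germs in $Z$ lift. Let $c:\R\to\sigma(V)$ be
smooth with compact support, and let $N\ge1$. For all sufficiently small
$r>0$ and all $t_0\in\R$ there is a smooth $w:[t_0-r,t_0+r]\to V$ with
\[
 d(w,c)\le r^N,\qquad |w^{(j)}|\le C_jr^{-j}\quad(j\ge0).
\]
The threshold for $r$ and the constants $C_j$ are independent of $t_0$, and
the $C_j$ are independent of $r$.
\end{proposition}

\begin{proof}
Put $c_r(t)=c(t_0+rt)$ and $R=r^{-1/2}$. Let $P$ be a system of equations for
$Z$, and let $N'$ be large. Let $L\ge N'$ be an integer exponent as in lemma
\ref{stab} for $P$, $b=\sup|c|+1$, and $N'$. Let $T$ be the Taylor polynomial
of degree $L$ of $c_r$ at $0$.

The coefficient of $z^j$ in $P\circ T$ is $O(r^j)$, and it vanishes for
$j\le L$ because $P\circ c=0$. So $|T|\le b$ and $|P\circ T|\le R^{-L}$ on
$D_{4R}$ when $r$ is small. The lemma, applied to $T(4z)$, gives a bounded
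holomorphic $\gamma:D_4\to Z$ with $|\gamma-c_r|\le2R^{-N'}$ on $(-4,4)$.

Lemmas \ref{glob} and \ref{bdry} give a lift $f$ of $\gamma$ on the upper half
of $D_3$ with $|f|\le C$ and boundary values in $\cM$. By \eqref{e:loj}, where
we may take $\theta\le1$, the imaginary part of $f$ with respect to
$W=V\oplus iV$ is at most $C\eps$ almost everywhere on the diameter. Here
$\eps=R^{-\theta N'}$.

Write $\operatorname{Im}f=h_1+h_2$, where $h_1,h_2$ are the bounded harmonic
functions defined by the boundary values on the arc and on the diameter,
respectively. Then $|h_2|\le C\eps$, and $h_1$ extends to $D_3$ by odd
reflection. Let $\tilde w$ be holomorphic on $D_3$ with
$\operatorname{Im}\tilde w=h_1$ and
$\operatorname{Re}\tilde w(i)=\operatorname{Re}f(i)$. It maps $(-3,3)$ into
$V$, and $|\tilde w|\le C$ on $D_2$.

Since $\operatorname{Im}(f-\tilde w)=h_2$, we have
$|(f-\tilde w)'(z)|\le C\eps/\operatorname{Im}z$ on the upper half of $D_2$.
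Integrating from $i$ gives
$|(f-\tilde w)(t+i\eps)|\le C\eps\log(1/\eps)\le C\eps^{1/2}$ for $|t|\le1$.
Hence consecutive terms of the list
\[
 \sigma(\tilde w(t)),\quad\pi(\tilde w(t+i\eps)),\quad
 \pi(f(t+i\eps))=\gamma(t+i\eps),\quad\gamma(t),\quad c_r(t)
\]
differ by at most $C\eps^{1/2}$. By \eqref{e:loj},
$d(\tilde w,c_r)\le C\eps^{\theta/2}$ on $[-1,1]$. This is at most $r^N$ if
$\theta^2N'>4N$. Take $w(t)=\tilde w((t-t_0)/r)$.
\end{proof}

\section{Joining and matching lifts}\label{s:join}

Throughout this section $\rho$ has connected slices, and all curves are
smooth. A curve $u$ on $[0,1]$ \emph{joins $u_0$ to $u_1$} if $u=u_0$ near $0$
and $u=u_1$ near $1$. The \emph{linear join} is $(1-\chi)u_0+\chi u_1$, for a
fixed smooth $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,1/3]$ and to $1$ on
$[2/3,1]$.

\begin{lemma}\label{join}
Let $K\ge k\ge1$ and $\Lambda\ge1$. Let $u_0,u_1:[0,1]\to V$ satisfy
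$\|u_i\|_k\le1$ and $\|u_i\|_K\le\Lambda$. Then there is a curve $u$ joining
$u_0$ to $u_1$ with
\[
 \|u\|_k\le C,\qquad\|u\|_K\le C\Lambda,\qquad d(u,u_0)\le C\,d(u_0,u_1).
\]
\end{lemma}

\begin{proof}
We use induction on $G$. For the components in $V^G$ the linear join works, so
assume $V^G=0$. Put $\eps=d(u_0,u_1)$ and $I=[1/3,2/3]$. Let $M$ be the
maximum of $|u_0|$ and $|u_1|$ on $I$, attained at $t_0$. If
$M\le4\eps/\kappa$, the linear join works again. Assume $M>4\eps/\kappa$.

The orbits are connected, so there is $Y$ in a fixed bounded subset of $\fg$
with $|u_0(t_0)-\exp(Y)u_1(t_0)|\le\eps$. Replace $u_1$ by
$\exp(\psi(t)Y)u_1(t)$, for a fixed smooth $\psi$ equal to $1$ on $[0,2/3]$
and to $0$ near $1$. This changes the norms by a bounded factor and achieves
$|u_0(t_0)-u_1(t_0)|\le\eps$.

Put
\[
 \tau=\max\{M^{1/k},(M/\Lambda)^{1/K}\}\le1,\qquad
 \Lambda'=\Lambda\tau^K/M\ge1 .
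\]
By \eqref{e:int} we have on $I$
\[
 |u_i^{(j)}|\le CM\tau^{-j}\quad(j\le k),\qquad
 |u_i^{(j)}|\le CM\tau^{-j}\Lambda'\quad(j\le K).
\]
Take an interval $[t_1,t_1+a\tau]\subseteq I$ containing $t_0$, where $a>0$ is
a small constant. Put $\tilde u_i(s)=u_i(t_1+a\tau s)/M$ for $s\in[0,1]$. Both
curves stay within $\kappa$ of one unit vector, and they satisfy
$\|\tilde u_i\|_k\le C$ and $\|\tilde u_i\|_K\le C\Lambda'$.

In slice coordinates $\tilde u_i=\Phi_p(\xi_i,x_i)$. By \eqref{e:tame},
$\xi_i$ and $x_i$ satisfy bounds of the same form. By \eqref{e:dist},
$d_{G_p}(x_0,x_1)\le C\eps/M$. Let $\xi$ be the linear join of $\xi_0$ and
$\xi_1$. Let $x$ join $x_0$ to $x_1$ as given by the induction hypothesis,
applied after division by a constant. Then $\tilde u=\Phi_p(\xi,x)$ satisfies
\[
 \|\tilde u\|_k\le C,\qquad\|\tilde u\|_K\le C\Lambda',\qquad
 d(\tilde u,\tilde u_0)\le C\eps/M .
\]
Undo the rescaling, and continue the resulting curve by $u_0$ on the left and
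by $u_1$ on the right. The estimates follow from $M\tau^{-k}\le1$ and
$M\tau^{-K}\Lambda'=\Lambda$.
\end{proof}

Two lifts of one curve which are both close to a given curve can be joined
without moving far from it. It is important that the closeness is measured in
the same norm before and after.

\begin{lemma}\label{close}
For each $k\ge1$ there is $\theta\in(0,1]$, and for each $K\ge k$ there is
$B$, such that the following holds. Let $0<\eta\le1\le\Lambda$, and let
$v,u_0,u_1:[0,1]\to V$ satisfy
\[
 d(u_0,u_1)=0,\qquad\|v\|_{k+1}\le1,\qquad\|u_i-v\|_k\le\eta,\qquad
 \|u_i\|_K\le\Lambda .
\]
Then there is a curve $u$ joining $u_0$ to $u_1$ with
\[
 d(u,u_0)=0,\qquad\|u-v\|_k\le C\eta^\theta,\qquad
 \|u\|_K\le C\Lambda\eta^{-B}.
\]
\end{lemma}

\begin{proof}
We use induction on $G$. The components of $u_0$ and $u_1$ in $V^G$ coincide,
so assume $V^G=0$. By lemma \ref{join} we may assume that $\eta$ is small. Let
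$\theta',B'$ be valid for the slice representations of the finitely many
charts in \ref{slice}. Put $a=\theta'/(2k)$, $\theta=a/(k+1)$, and
$M=\|v\|_0$.

If $M\le\eta^a$, then $\|v\|_k\le C\eta^\theta$ by \eqref{e:int}. So also
$\|u_i\|_k\le C\eta^\theta$, and it suffices to apply lemma \ref{join} to the
curves $u_i/(C\eta^\theta)$.

Let $M>\eta^a$. Take an interval of length $\kappa M/2$ containing a point
where $|v|=M$. Rescale it to $[0,1]$ and divide the three curves by $M$. The
new curves satisfy
\[
 \|\tilde v\|_{k+1}\le1,\qquad\|\tilde u_i-\tilde v\|_k\le\eta/M,\qquad
 \|\tilde u_i\|_K\le\Lambda/M .
\]
Since $\eta/M\le\eta^{1/2}$ is small, they stay within $\kappa$ of one unit
vector. By \eqref{e:tame} their slice coordinates satisfy the same bounds up
to constants. By \eqref{e:dist}, the $N_p$-coordinates of $\tilde u_0$ and
$\tilde u_1$ have distance zero for $d_{G_p}$.

Join these coordinates by the induction hypothesis, and join the
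$\mathfrak m_p$-coordinates linearly. Applying $\Phi_p$ and undoing the
rescaling gives a curve $u$ with $d(u,u_0)=0$ and
\[
 \|u-v\|_k\le CM^{1-k}(\eta/M)^{\theta'}\le C\eta^{\theta'/2},\qquad
 \|u\|_K\le CM^{-K}\Lambda\eta^{-B'}\le C\Lambda\eta^{-B'-aK}.
\]
Continue it by $u_0$ and $u_1$ as before.
\end{proof}

The next two lemmas prepare the comparison of two curves near one point.

\begin{lemma}\label{jet}
Let $v,w$ be smooth germs at $0$ in $V$ with $d(v(t),w(t))=O(|t|^N)$, where
$N\ge1$ is an integer. Then there is a smooth germ $g$ in $G$ with
$g(t)w(t)-v(t)=O(|t|^N)$.
\end{lemma}

\begin{proof}
We use induction on $G$ and may assume $V^G=0$. Note that
$\bigl||v|-|w|\bigr|=O(|t|^N)$. If $w=O(|t|^N)$, take $g=e$. Otherwise
$w=t^mw_1$ and $v=t^mv_1$, with $m<N$, $w_1(0)\ne0$, and
$d(v_1(t),w_1(t))=O(|t|^{N-m})$. So $aw_1(0)=v_1(0)=:p$ for some $a\in G$.

Write $v_1=\Phi_p(\xi,x)$ and $aw_1=\Phi_p(\xi',y)$. By \eqref{e:dist} and
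induction there is a smooth germ $h$ in $G_p$ with $hy-x=O(|t|^{N-m})$. Take
$g=\exp(\xi)\,h\exp(-\xi')\,a$.
\end{proof}

\begin{lemma}\label{level}
Let $\varphi\ge0$ be a continuous semialgebraic function on a compact
semialgebraic set $X$, with nonempty zero set $A$. Let $F:A\to[0,\infty)$ be
semialgebraic, not necessarily continuous, and let $N\ge1$. There are
$\alpha_1>\dots>\alpha_s>0$ with $\alpha_i\ge N\alpha_{i+1}$ such that the
following holds for small $\delta>0$, with $\lambda_i=\delta^{\alpha_i}$. If
$x\in X$ and $\varphi(x)\le\delta$, then for some $i$ there is $y\in A$ with
$|x-y|\le\lambda_i^N$ and $F(y)<1/\lambda_i$.
\end{lemma}

\begin{proof}
A semialgebraic function is continuous outside a closed semialgebraic set of
smaller dimension. So there are compact semialgebraic sets
$A=A_1\supset\dots\supset A_s\ne\emptyset$ such that $F$ is continuous on
$A_s$ and on each $A_i\setminus A_{i+1}$. By \cite[\S2.6]{BCR} there is
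$m\ge1$ with $F(y)\le C\dist(y,A_{i+1})^{-m}$ on $A_i\setminus A_{i+1}$.

By the \L ojasiewicz inequality we can choose $\alpha_1$ so that
$\varphi(x)\le\delta$ implies $\dist(x,A_1)\le\lambda_1^N$ for small $\delta$.
Put $\alpha_{i+1}=\alpha_i/(2Nm)$.

Given $x$, take the largest $i$ with $\dist(x,A_i)\le\lambda_i^N$, and a
nearest point $y\in A_i$. If $i=s$, then $F(y)\le C$. Otherwise
$\dist(y,A_{i+1})\ge\lambda_{i+1}^N/2$, and so $F(y)\le C\lambda_i^{-1/2}$.
\end{proof}

\begin{proposition}\label{match}
For each $k\ge1$ there are $N>k$ and $\theta>0$, and for each $K\ge N$ there
are $B,\delta_0>0$, such that the following holds. Let $0<\delta\le\delta_0$,
and let $v,w:\R\to V$ satisfy
\[
 \|v\|_N\le1,\qquad\|w\|_K\le1,\qquad d(v,w)\le\delta .
\]
Then there is a curve $u:\R\to V$ with
\[
 d(u,w)=0,\qquad\|u-v\|_k\le\delta^\theta,\qquad\|u\|_K\le\delta^{-B}.
\]
\end{proposition}

\begin{proof}
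We may replace $G$ by its image, a real algebraic subgroup of $O(V)$. Let
$\theta_0$ be the exponent for $k$ in lemma \ref{close}, and choose $N$ with
$\theta_0N>4(k+1)$.

\emph{Matching near a point.} Let $X$ be the set of pairs $(P,Q)$ of
polynomial curves in $V$ of degree less than $N$ with coefficients of norm at
most $1$. Put
\[
 \varphi(P,Q)=\max_{|t|\le1}\ \max\{0,\ d(P(t),Q(t))-2|t|^N\}.
\]
If $\varphi(P,Q)=0$, lemma \ref{jet} gives $a\in G$ and a polynomial curve
$\xi$ in $\fg$ of degree less than $N$ with
\[
 \xi(0)=0,\qquad a\exp(\xi(t))Q(t)\equiv P(t)\mod t^N .
\]
This is an algebraic condition on $a$ and on the coefficients of $\xi,P,Q$.
So the infimum $F(P,Q)$ of the coefficient norms of such $\xi$ is a finite
semialgebraic function on the zero set of $\varphi$. Apply lemma \ref{level},
and put $\ell_i=\lambda_i^2$ and $\eta_i=\ell_i^{N/4}$. The exponents
$\alpha_i$ do not depend on $K$.

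Let $t_0\in\R$, and translate it to $0$. The Taylor polynomials of $v$ and $w$
of degree $N-1$ form a point of $X$ at which $\varphi\le\delta$. Choose $i$
and $(P,Q)$ for this point as in lemma \ref{level}. We call $i$ the
\emph{level} of $t_0$ and write $\lambda=\lambda_i$. Let $g=a\exp\xi$ be as
above, with the coefficients of $\xi$ bounded by $1/\lambda$.

On $|t|\le2\ell_i$ we have $|g^{(j)}|\le C\lambda^{-j}$. By Taylor's formula,
$\|v-P\|_k+\|w-Q\|_k\le C\lambda^N$ there. The curve $gQ-P$ vanishes to order
$N$ at $0$, and its $N$-th derivative is $O(\lambda^{-N})$. So
$\|gQ-P\|_k\le C\lambda^{-N}\lambda^{2(N-k)}$. For small $\delta$ we conclude
that
\begin{equation}\label{e:loc}
 \|gw-v\|_k\le C\lambda^{N-2k}\le\eta_i,\qquad\|gw\|_K\le C\lambda^{-K}
 \qquad\text{on }|t-t_0|\le2\ell_i .
\end{equation}

\emph{Joining at one scale.} Call an interval \emph{$i$-good} if it carries a
curve $u$ with $d(u,w)=0$, $\|u-v\|_k\le\eta_i$, and
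$\|u\|_K\le\delta^{-B_i}$. The exponents $B_1<B_2<\dots$ are chosen
successively, large enough for \eqref{e:loc} and for the following argument.

Let $J$ be $\R$ or a compact interval of length greater than $\ell_i$. Suppose
that all its subintervals of length at most $\ell_i$ are $i$-good. Divide $J$
into pieces of equal length in $[\ell_i/4,\ell_i/2]$, and choose a curve as
above on each union of two consecutive pieces. Each inner piece then carries
two curves, which we join by lemma \ref{close} after rescaling. The result is
a curve $u$ on $J$ with $d(u,w)=0$ and
\begin{equation}\label{e:step}
 \|u-v\|_k\le C\ell_i^{-k}\eta_i^{\theta_0}\le\ell_i,\qquad
 \|u\|_K\le\delta^{-B_{i+1}} .
\end{equation}
If $i<s$, then $\ell_i\le\ell_{i+1}^N\le\eta_{i+1}$, so $J$ is $(i+1)$-good.

\emph{Claim: a compact interval $J$ of length at most $\ell_i$ is $i$-good if
no point of level greater than $i$ lies within distance $\ell_i$ of $J$.}

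If a point of level $i$ lies within this distance, use \eqref{e:loc}. This
covers the case $i=1$. Otherwise every subinterval of $J$ of length at most
$\ell_{i-1}$ satisfies the hypothesis of the claim for $i-1$. By induction on
$i$, these subintervals are $(i-1)$-good. Then $J$ is $i$-good, either
trivially or by \eqref{e:step}. This proves the claim.

For $i=s$ the hypothesis of the claim always holds. So \eqref{e:step} applies
with $J=\R$, and gives the assertion with $\theta=2\alpha_s$ and $B=B_{s+1}$.
\end{proof}

\section{Lifting smoothly}\label{s:smooth}

\begin{theorem}\label{suff}
If $\rho$ has connected slices, then every smooth curve in $\sigma(V)$,
defined on an open interval, has a global smooth lift to $V$.
\end{theorem}

\begin{proof}
Lemma \ref{join} joins any two smooth lifts on a compact interval by a smooth
lift. So it suffices to construct lifts locally. Replacing $c$ by
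$\psi\cdot c$ for a cutoff function $\psi$, we may assume that $c$ is defined
on $\R$ and has compact support.

By theorem \ref{hol}, proposition \ref{appr} applies. Use it at all points of
$r\mathbb Z$, and join consecutive curves on their common interval by lemma
\ref{join}, rescaled and with $k=K$. This gives a smooth $w:\R\to V$ with
$d(w,c)\le Cr^N$ and $\|w\|_K\le Cr^{-K}$, where $N$ and $K$ are arbitrary.
Taking $r=\delta^{\beta/(2K)}$ and $N$ large, we obtain:
\begin{itemize}
\item[$(*)$] For all $K,A,\beta>0$ and all sufficiently small $\delta$ there
is a smooth $w:\R\to V$ with $d(w,c)\le\delta^A/2$ and
$\|w\|_K\le\delta^{-\beta}$.
\end{itemize}

For each $k$ let $N_k$ and $2\beta_k$ be the numbers $N$ and $\theta$ of
proposition \ref{match}. We may assume that $N_k$ increases and $\beta_k$
decreases with $k$. Call a smooth $v:\R\to V$ \emph{$(k,\delta)$-admissible}
if
\[
 d(v,c)\le\delta/2,\qquad\|v\|_{N_k}\le\delta^{-\beta_k}.
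\]
For $\delta<1$, a $(k+1,\delta)$-admissible curve is $(k,\delta)$-admissible.

\emph{Claim: for each $k$ there are $A_k\ge2$ and $\delta_k>0$ with the
following property. If $\delta\le\delta_k$ and $v$ is $(k,\delta)$-admissible,
then there is a $(k+1,\delta^{A_k})$-admissible curve $u$ with
$\|u-v\|_k\le\delta^{\beta_k}$.}

Let $B$ be the exponent of proposition \ref{match} for $k$ and $K=N_{k+1}$.
Choose $A_k\ge2$ with $A_k\beta_{k+1}\ge B+\beta_k$. Take $w$ from $(*)$ for
$K$, $A_k$, and $\beta_k$. Apply the proposition to $\delta^{\beta_k}v$ and
$\delta^{\beta_k}w$, and divide the result by $\delta^{\beta_k}$. We get a
curve $u$ with
\[
 d(u,w)=0,\qquad\|u-v\|_k\le\delta^{\beta_k},\qquad
 \|u\|_{N_{k+1}}\le\delta^{-B-\beta_k}.
\]
This proves the claim.

Decrease $\delta_k$ so that $\delta_k^{\beta_k}\le2^{-k}$. By $(*)$ there is a
$(1,\eps_1)$-admissible curve $v_1$ for some $\eps_1\le\delta_1$; put $k_1=1$.
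Suppose that $v_j$ is $(k_j,\eps_j)$-admissible with $\eps_j\le\delta_{k_j}$.
Let $v_{j+1}$ be given by the claim, and put $\eps_{j+1}=\eps_j^{A_{k_j}}$.
Put $k_{j+1}=k_j+1$ if $\eps_{j+1}\le\delta_{k_j+1}$, and $k_{j+1}=k_j$
otherwise.

Then $\eps_j\to0$, and hence $k_j\to\infty$. Since $\eps_{j+1}\le\eps_j^2$, we
have for each $k$
\[
 \sum_{j:\,k_j=k}\|v_{j+1}-v_j\|_k\le\sum_{j:\,k_j=k}\eps_j^{\beta_k}
 \le2^{1-k}.
\]
So $v_j$ converges uniformly with all derivatives. Its limit $\bar c$ is
smooth and satisfies $d(\bar c,c)=0$.
\end{proof}

The converse rests on a generalization of the function $\sqrt{1+t^2}$, whose
square is a polynomial.

\begin{lemma}\label{hyper}
Suppose that an orthogonal representation of a compact Lie group $H$ on $U$
has a disconnected orbit. Then there is a real analytic curve $x:\R\to U$ with
$|x(t)|\le C(1+|t|)$ and the following properties.
\begin{enumerate}
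\item For every $H$-invariant polynomial $f$, the function $f\circ x$ is a
polynomial of degree at most $\deg f$.
\item No affine curve $z$ in $U$ satisfies $z(t)\in Hx(t)$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $h\in H$, $y\in U$, and an $H^0$-invariant polynomial $\tau$ with
$\tau(hy)\ne\tau(y)$. Write $y=\sum_{0\le a<1}y_a$ in $U\otimes\C$, where
$hy_a=e^{2\pi ia}y_a$. Then $y_0$ is real and $\overline{y_a}=y_{1-a}$ for
$a>0$. So, with principal branches,
\[
 x(t)=y_0+\sum_{0<a<1}(1+it)^a(1-it)^{1-a}\,y_a
\]
is real for real $t$, and $x(0)=y$. Analytic continuation around $t=\pm i$
transforms $x$ into $h^{\pm1}x$. Thus $f\circ x$ is single valued, bounded
near $\pm i$, and $O(|t|^{\deg f})$ at infinity. This proves (1).

Suppose that $z$ is as in (2). Since $H/H^0$ is finite, there is $h'\in H$
with $h'z(t)\in H^0x(t)$ for uncountably many $t$. Then
$\tau\circ x=\tau\circ h'z$ is a polynomial. Continuation around $i$ gives
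$\tau(hx(t))=\tau(x(t))$, which is false at $t=0$.
\end{proof}

A modulus of continuity is a continuous increasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$. A curve $u$ is of class $C^{1,\omega}$ if
locally $|u'(t)-u'(s)|\le C\omega(|t-s|)$.

\begin{theorem}\label{main}
For an orthogonal representation $\rho:G\to O(V)$ of a compact Lie group the
following conditions are equivalent.
\begin{enumerate}
\item Every smooth curve $\R\to\sigma(V)$ has a smooth lift to $V$.
\item There is a modulus of continuity $\omega$ such that every smooth curve
$\R\to\sigma(V)$ has a $C^{1,\omega}$-lift near $0$.
\item All orbits of all slice representations of $\rho$ are connected.
\item Every polynomial curve $\R\to\sigma(V)$ has a polynomial lift to $V$.
\item Every holomorphic germ $(\C,0)\to V_\C\cq G_\C$ has a holomorphic lift
to $V_\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have (3) $\Rightarrow$ (1) by theorem \ref{suff}, and (1) $\Rightarrow$ (2)
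is trivial. Also (3) $\Rightarrow$ (5) $\Rightarrow$ (4) by theorem \ref{hol}
and proposition \ref{poly}. Suppose now that (3) fails at $p$, and let $x$ be
the curve of lemma \ref{hyper} for $G_p$ acting on $N_p$. On $N_p$, each
$\sigma_i(p+\,\cdot\,)-\sigma_i(p)$ is a sum of homogeneous $G_p$-invariant
polynomials of positive degree.

\emph{Condition (4) fails.} The curve $\sigma(p+\eps x(t))$ is polynomial.
Suppose that it has a polynomial lift $u_\eps$ for every $\eps>0$. Then
$|u_\eps(t)|\le|p|+C\eps(1+|t|)$. So, after applying an element of $G$,
\[
 u_\eps(t)=p+\eps x(0)+\eps t\,b_\eps,\qquad |b_\eps|\le C .
\]
Let $z_\eps$ be the $N_p$-coordinate of $u_\eps$, which is defined on any
given compact interval for small $\eps$. By \eqref{e:dist},
$z_\eps(t)/\eps\in G_px(t)$. Along a sequence $\eps\to0$ for which $b_\eps$
converges, $z_\eps/\eps$ tends to an affine curve. This contradicts lemma
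\ref{hyper}(2).

\emph{Condition (2) fails.} Let $\omega$ be given; we may assume
$\omega(t)\ge t$. Put $t_j=2^{-j}$. Choose smooth $\psi_j:\R\to[0,1]$
supported in $(3t_j/4,5t_j/4)$ and equal to $1$ near $t_j$. For
$a_j,\eps_j\in(0,1]$ put
\[
 y(t)=\sum_{j\ge1}a_j\psi_j(t)\,\eps_j\,x\Bigl(\frac{t-t_j}{\eps_j}\Bigr),
 \qquad c(t)=\sigma(p+y(t)).
\]
If $f$ is $G_p$-invariant and homogeneous of degree $e$, then
$f(\eps x(t/\eps))$ is a polynomial of degree at most $e$ whose coefficients
are bounded for $0<\eps\le1$. So we can fix $a_j\to0$ so rapidly that $c$ is
smooth for every choice of the $\eps_j$. Then choose $\eps_j$ so small that
$\psi_j=1$ on $|t-t_j|\le j\eps_j$ and $\omega(j\eps_j)\le a_j/j$.

Suppose that $c$ has a $C^{1,\omega}$-lift near $0$. We may assume that it
passes through $p$ at $0$. Its $N_p$-coordinate $z$ is then of class
$C^{1,\omega}$, and $z(t)\in G_py(t)$ near $0$. For large $j$ and $|t|\le j$,
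the curves $z_j(t)=z(t_j+\eps_jt)/(a_j\eps_j)$ satisfy
\[
 z_j(t)\in G_px(t),\qquad
 |z_j'(t)-z_j'(0)|\le C\omega(j\eps_j)/a_j\le C/j .
\]
They are bounded on compact sets, so a subsequence converges to an affine
curve. This again contradicts lemma \ref{hyper}(2).
\end{proof}

Condition (3) holds whenever all isotropy groups are connected. If the
principal isotropy group is trivial, the converse is true as well, since $G_p$
then has a free orbit in $N_p$. For a large class of representations the
condition has to be checked only at the origin.

\begin{corollary}\label{coreg}
Suppose that $\R[V]^G$ is a polynomial ring. Then the conditions of theorem
\ref{main} hold if and only if the $G$-orbits are connected. In particular,
they hold for all polar representations of connected groups.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency we may assume that $G$ is connected, and
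we verify (5). As $Z$ is an affine space, almost every translate of a
holomorphic disc in $Z$ misses the strata of codimension at least two. By
lemma \ref{glob}(2), it suffices to lift germs based in the other strata.

By \ref{cplx}(b), (c) we can pass to a slice representation
$N_p=N_p^{G_p}\oplus U$ in which either $U=0$ or $G_p$ is transitive on the
unit sphere of $U$. In the second case the invariants on $U$ are generated by
$|x|^2$. If $\dim U\ge2$, a germ $\gamma$ is lifted by
$\bigl(\frac{\gamma+1}2,\frac{\gamma-1}{2i},0,\dots,0\bigr)$.

It remains to exclude $\dim U=1$. In that case the Zariski closure of
$G\,V^{G_p}$ is an irreducible hypersurface, defined by a real irreducible
polynomial $f$. Since $G$ is compact and connected, $f$ is invariant. At a
generic point of $V^{G_p}$ near $p$ we have $df\ne0$, while an element of
$G_p$ fixes the point and reverses the normal of the hypersurface. This is a
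contradiction.

Finally, polar representations of connected groups have polynomial rings of
invariants \cite{DK}.
\end{proof}

\begin{corollary}\label{mat}
\begin{enumerate}
\item A smooth curve of monic polynomials of degree $m$ with only real roots
is the characteristic polynomial of a smooth curve of real symmetric
$m\times m$ matrices.
\item A smooth curve of positive semidefinite Hermitian matrices of rank at
most $m$ is of the form $B^*B$, where $B$ is a smooth curve of complex
matrices with $m$ rows. If the curve is real and has rank at most $m-1$, then
$B$ can be chosen real.
\item Let $A_1(t),\dots,A_l(t)$ be complex $m\times m$ matrices. Suppose that
the trace of every word in the $A_i(t)$ and $A_i(t)^*$ is smooth in $t$. Then
there are unitary matrices $U(t)$ such that all $U(t)A_i(t)U(t)^*$ are smooth
in $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply corollary \ref{coreg} to $SO(m)$ acting on symmetric matrices.

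For (2) let $U(m)$ or $SO(m)$ act on matrices with $m$ rows. The isotropy
groups are unitary or special orthogonal groups, hence connected. The
invariants are generated by the entries of $B^*B$ and, in the real case, by
the $m\times m$ minors. These minors vanish under the rank assumption.

For (3) let $U(m)$ act by simultaneous conjugation. The invariants are
generated by the real and imaginary parts of traces of words. Each isotropy
group is the unitary group of a $*$-algebra of matrices, hence connected.
\end{proof}

\begin{corollary}\label{mfd}
Let a Lie group $G$ act smoothly and properly on a manifold $X$. Call a
continuous curve in $X/G$ smooth if its composition with every smooth
invariant function is smooth. Then every smooth curve in $X/G$ has a smooth
lift to $X$ if and only if all slice representations have connected orbits.
\end{corollary}

\begin{proof}
Each orbit has an invariant neighborhood $G\times_{G_p}N_p$. By Schwarz's
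theorem \cite{S75}, that smooth invariants are smooth functions of the
polynomial ones, the two notions of a smooth curve in $N_p/G_p$ agree. So the
local assertion is theorem \ref{main}.

To join two local lifts, translate one by an element of $G$ so that they agree
at one point. Then join the $N_p$-coordinates by lemma \ref{join} and the
$\mathfrak m_p$-coordinates linearly.
\end{proof}

\begin{remark}
The negative part of theorem \ref{main} is best possible, since $C^1$-lifts
always exist \cite{PR}. The choice $\omega(t)=1/\log(1/t)$ near $0$ gives one
curve with no $C^{1,\alpha}$-lift for any $\alpha>0$.

The positive part does not extend to mappings of several variables: there are
nonnegative smooth functions of four variables which are not sums of squares
of $C^2$-functions \cite{BBCP}. Counterexamples to smooth sums of squares are
also attributed to Cohen and Epstein in \cite{BCR}, apparently without a
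published proof. The $1\times1$ case of corollary \ref{mat}(2) shows that no
such example exists in one variable.

Finally, if $k$ is kept fixed in the iteration proving theorem \ref{suff},
only finitely many derivatives of $c$ are used. So for connected slices there
is, for each $k$, a number $L$ such that all $C^L$-curves have local
$C^k$-lifts. The proof does not determine the least such $L$.
\end{remark}

\end{document}
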